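\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lk}{link}
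\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Span}{span}

\title[Hodge--Deligne polynomials from stalks]{Hodge--Deligne polynomials of pure sheaves on fans from their stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fan subdivisions, pure sheaves, weight filtration, $h^*$-polynomial, $cd$-index}

\begin{document}

\begin{abstract}
Tsang realized the refined limit mixed $h^*$-polynomial, the mixed $h$-polynomial and the mixed $cd$-index of a fan subdivision as Hodge--Deligne polynomials of filtrations on combinatorial intersection cohomology. We give a short proof of all three results. The first two follow from one formula that computes the weight filtration of any pure sheaf from the Hilbert series of its stalks. For the third, a count of chains takes the place of Poincar\'e duality.
\end{abstract}

\maketitle

\section{Introduction}

Counts of lattice points, faces and flags in a fan have multivariable refinements that record a subdivision of the fan. These refinements are defined by explicit sums, and Tsang \cite{Tsa22} showed that they also count dimensions in naturally filtered vector spaces. The purpose of this paper is to give a simpler proof of this fact.

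For a fan subdivision $\pi\colon\Sigma\to\Delta$, the invariants in question are these:
\begin{itemize}
\item The \emph{refined limit mixed $h^*$-polynomial} $h^*(\Delta,\Sigma;u,v,w)$ of Katz and Stapledon \cite{KS16} refines the $h^*$-polynomial of Ehrhart theory.
\item The \emph{mixed $h$-polynomial} $h_\Delta(\Sigma;u,v)$, also from \cite{KS16}, refines Stanley's toric $h$-polynomial \cite{Sta87}.
\item The \emph{mixed $cd$-index} $\Omega_\pi$ of Dornian, Katz and Tsang \cite{DKT20} refines the $cd$-index \cite{BK91}.
\end{itemize}

The vector spaces come from the pure sheaves of Barthel--Brasselet--Fieseler--Kaup \cite{BBFK02} and Bressler--Lunts \cite{BL03}. If $\cF$ is a pure sheaf on $\Sigma$, the reduced space of sections $\ov{\pi_*\cF(\Delta)}$ carries a Hodge filtration $F_\bullet$, a weight filtration $W^\bullet$ and a monodromy weight filtration $M^\bullet$. The generating function of the graded pieces of $(F_\bullet,W^\bullet)$ is the Hodge--Deligne polynomial $E(\pi_*\cF;u,v)$. That of all three filtrations is the refined limit Hodge--Deligne polynomial $E(\pi,\cF;u,v,w)$. All definitions are recalled below. In the following theorems of \cite{Tsa22}, $\pi\colon\Sigma\to\Delta$ is any subdivision between quasi-convex fans in $\R^d$.

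\begin{thm}\label{t:ehrhart}
If $\Sigma$ and $\Delta$ are Gorenstein and have the same degree map, then the Ehrhart sheaf $\cE_\Sigma$ satisfies
$E(\pi,\cE_\Sigma;u,v,w)=h^*(\Delta,\Sigma;u,v,w)$.
\end{thm}

\begin{thm}\label{t:h}
The minimal extension sheaf $\cL_\Sigma$ over the structure sheaf $\cA$ satisfies
$E(\pi_*\cL_\Sigma;u,v)=h_\Delta(\Sigma;u,v)$.
\end{thm}

\begin{thm}\label{t:cd}
The minimal extension sheaf $\cL_\Sigma$ over the structure sheaf $\cC$ satisfies
$E(\pi_*\cL_\Sigma;u,v)=\eta'(\Omega_\pi)$, where $\eta'$ is the injective linear map \eqref{eq:etaprime}.
\end{thm}

The only earlier proofs we know are those in \cite{Tsa22}. There, the multiplicities of the simple sheaves are found by matching the decomposition of a sheaf against combinatorial decomposition formulas, one for the $h^*$-polynomial and one for the $h$-polynomial of a proper fan morphism. These formulas in turn rest on Ehrhart reciprocity, on the symmetry of the local polynomials, and on the theory of strong formal subdivisions. For the $cd$-index the weight sheaves are developed a second time, using Poincar\'e duality for $\cC$-modules and sheaves on Gorenstein$^*$ posets.

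None of these steps is needed. The multiplicities in a pure sheaf are obtained from its stalks by inverting the triangular matrix of $g$-polynomials, and the local $h$- and $h^*$-polynomials are \emph{defined} by that same inversion. This gives a formula for every pure sheaf (Theorem~\ref{t:stalk}), from which Theorems~\ref{t:ehrhart} and~\ref{t:h} follow by substitution. The weight sheaves are treated once, for both structure sheaves, by exhibiting the solution of their defining recursion. For the $cd$-index, the multiplicities and the degree bounds are read off from a sum over chains.

Apart from the facts needed to define the invariants, we quote three results: freeness of sections over a quasi-convex fan (Theorem~\ref{t:free}), the degree bounds that come from Karu's hard Lefschetz theorem (Theorem~\ref{t:bounds}), and Stanley's formula for the inverse of the $g$-matrix (Theorem~\ref{t:inverse}). The proofs in \cite{Tsa22} depend on all three as well. No result of \cite{Tsa22} is assumed.

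Several ideas below are borrowed. The description of the weight sheaves of a simple sheaf is Tsang's \cite[Proposition~4.4]{Tsa22}, and we reprove it in a form that covers all cases at once. Karu \cite{Kar08} used the fact that a pure sheaf is determined by its stalks to study the local $h^*$-polynomial; see \cite[Section~5]{Wan26} for a weighted version. The incidence algebra view of local polynomials is due to Stanley \cite{Sta92} and is developed in \cite{KS16,Stp25}. Lemma~\ref{l:g} is known \cite{BBFK02,BL03,Kar04}, and our proof is the usual Kazhdan--Lusztig uniqueness argument. Section~\ref{s:cd} builds on Karu's description of the stalks over $\cC$ \cite[Section~2]{Kar06} and on the interpretation of the local $cd$-index as a multiplicity by Ehrenborg and Karu \cite{EK07}.

\subsection{Organization of the paper}
\begin{itemize}
\item Sections~\ref{s:prelim} and~\ref{s:pure} fix notation and recall pure sheaves.
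\item Section~\ref{s:weight} defines the filtrations and solves the recursion for the weight sheaves.
\item Section~\ref{s:h} proves the stalk formula and Theorem~\ref{t:h}.
\item Section~\ref{s:ehrhart} proves Theorem~\ref{t:ehrhart}.
\item Section~\ref{s:cd} proves Theorem~\ref{t:cd}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

In this section we set up notation that serves for both structure sheaves.

\subsection{Fans}
Cones are pointed and polyhedral, and $o$ is the zero cone. The faces of a cone $\tau$ form a fan $\langle\tau\rangle$, and its proper faces form a fan $\partial\tau$. Intervals $[\sigma,\tau]$ in a fan are Eulerian, so the M\"obius function is $(-1)^{\dim\tau-\dim\sigma}$. The fan $\lk_\Delta\sigma$ consists of the images in $\R^d/\Span\sigma$ of the cones $\tau\geq\sigma$ of $\Delta$.

A purely $d$-dimensional fan $\Delta$ in $\R^d$ is \emph{quasi-convex} if the support of its boundary fan $\partial\Delta$ is empty or a real homology manifold. A \emph{subdivision} $\pi\colon\Sigma\to\Delta$ sends each cone of a refinement $\Sigma$ of $\Delta$ to the smallest cone of $\Delta$ containing it. We put $\Sigma_\tau=\pi^{-1}(\langle\tau\rangle)$. This fan has support $\tau$, so it is quasi-convex in $\Span\tau$, and its boundary is $\pi^{-1}(\partial\tau)$.

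\subsection{Graded modules}
Let $R=\R[x_1,\dots,x_d]$ with $\deg x_i=e_i>0$, and put $t_i=t^{e_i}$. For a finitely generated graded $R$-module $N$, write $\Hilb(N)$ for its Hilbert series in $t$, and set
\[
\ov N=N/(x_1,\dots,x_d)N,\qquad P(N)=P(N;t)=\Hilb(\ov N).
\]
The shift $N[-j]$ raises degrees by $j$. If $N$ is free over a quotient of $R$ that is a polynomial ring on generators of degrees $e_1,\dots,e_n$, then
\begin{equation}\label{eq:free}
P(N)=(1-t_1)\cdots(1-t_n)\Hilb(N).
\end{equation}

\subsection{Sheaves on fans}
The open sets of a fan are its subfans. A sheaf $\cF$ consists of stalks $\cF(\tau)=\cF(\langle\tau\rangle)$ and compatible restriction maps to faces. A section over $U$ is a compatible family of elements of the stalks. The structure sheaf $\cR$ is one of the following:
\begin{itemize}
\item $\cR=\cA$. Here $\cA(\tau)$ is the ring of polynomial functions on $\Span\tau$, and every $e_i$ is $1$.
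\item $\cR=\cC$. Here $\cC(\tau)=C_{\dim\tau}$, where $C_n=\R[x_1,\dots,x_n]$. Restriction sets the extra variables to zero, and $e_i=2^{i-1}$.
\end{itemize}
In the second case our degree is the ``$t$-degree'' of \cite{Tsa22}. The finer $\Z^d$-grading used there does not enter the filtrations. We put
\[
\delta(\tau)=e_1+\dots+e_{\dim\tau},
\]
which is $\dim\tau$ for $\cA$ and $2^{\dim\tau}-1$ for $\cC$.

Let $\cF$ be a sheaf of graded $\cR$-modules with finitely generated stalks. Write $\cF(\tau,\partial\tau)$ for the kernel of $\res\colon\cF(\tau)\to\cF(\partial\tau)$. The sheaf is \emph{flabby} if all these maps are onto. In that case, for a maximal cone $\tau$ of a subfan $U$, the map $\cF(U)\to\cF(U\setminus\{\tau\})$ is onto with kernel $\cF(\tau,\partial\tau)$. Removing the cones one at a time gives
\begin{equation}\label{eq:count}
\Hilb(\cF(U))=\sum_{\tau\in U}\Hilb(\cF(\tau,\partial\tau)).
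\end{equation}

\section{Pure sheaves on a fan}\label{s:pure}

In this section we recall the decomposition theorem and state the two results on sheaves that we quote.

\begin{defn}
A sheaf of graded $\cR$-modules is \emph{pure} if it is flabby and each stalk $\cF(\tau)$ is free of finite rank over $\cR(\tau)$. The \emph{simple sheaf} $\cL_\sigma$ is the pure sheaf with $\cL_\sigma(\sigma)=\cR(\sigma)$ and $\cL_\sigma(\tau)=0$ for $\tau\not\geq\sigma$, such that $\cL_\sigma(\tau)\to\cL_\sigma(\partial\tau)$ is a minimal free cover over $\cR(\tau)$ for all $\tau>\sigma$. The \emph{minimal extension sheaf} $\cL_\Sigma$ of a fan $\Sigma$ is its simple sheaf $\cL_o$.
\end{defn}

The next result is from \cite{BBFK02,BL03}. We include its short proof, which does not depend on the choice of $\cR$.

\begin{prop}\label{p:decomp}
Every pure sheaf has the form $\cF\simeq\bigoplus_\sigma K_\sigma\otimes_\R\cL_\sigma$, where the $K_\sigma$ are graded vector spaces whose Hilbert series are
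\begin{equation}\label{eq:mult}
L(\cF,\sigma;t):=P(\cF(\sigma))-P(\cF(\partial\sigma)).
\end{equation}
\end{prop}

\begin{proof}
Build the isomorphism in order of increasing dimension, and suppose that it is given on $\partial\tau$. Then $N=\bigoplus_{\sigma<\tau}K_\sigma\otimes\cL_\sigma(\tau)$ is a minimal free cover of $\cF(\partial\tau)$. The free module $\cF(\tau)$ also maps onto $\cF(\partial\tau)$, so it is the direct sum of $N$ and a free module that restricts to zero. Write the latter as $K_\tau\otimes\cR(\tau)$. Since $P(N)=P(\cF(\partial\tau))$, we obtain \eqref{eq:mult}.
\end{proof}

\begin{thm}\label{t:free}
Let $\Delta$ be a quasi-convex fan in $\R^d$.
\begin{enumerate}
\item For $\cR=\cA$, the $R$-module $\cF(\Delta)$ is free for every pure sheaf $\cF$ \textup{(\cite[Section~4]{BBFK02}; see also \cite[Section~2.3]{Kar19})}.
\item For $\cR=\cC$, the $R$-module $\cL_o(\Delta)$ is free \textup{\cite[Sections~2.2 and~3.1]{Kar06}}.
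\end{enumerate}
\end{thm}

The direct image $\pi_*\cF$ is flabby when $\cF$ is, and its stalks are the modules $\cF(\Sigma_\tau)$. Hence it is pure for the sheaves $\cF$ covered by Theorem~\ref{t:free}.

We say that $\cL_\sigma$ \emph{obeys the degree bounds} if, for every $\tau>\sigma$, the module $\cL_\sigma(\tau)$ is generated in degrees less than $(\delta(\tau)-\delta(\sigma))/2$, and $\cL_\sigma(\tau,\partial\tau)$ is concentrated in degrees greater than that number. The following is a consequence of the hard Lefschetz theorem \cite{Kar04}.

\begin{thm}[{\cite[Theorem~2.6]{Bra06}}]\label{t:bounds}
For $\cR=\cA$, every simple sheaf obeys the degree bounds.
\end{thm}

\section{Weight sheaves and Hodge--Deligne polynomials}\label{s:weight}

In this section we recall Tsang's filtrations and show that the weight filtration comes from a grading.

\begin{defn}[\cite{Tsa22}]
For a pure sheaf $\cF$ and $r\in\Z$, let
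\begin{equation}\label{eq:W}
\cW^r\cF(\tau)=
\begin{cases}
\cF(\tau) & \text{if } r\leq0,\\
\res^{-1}(\cW^r\cF(\partial\tau)) & \text{if } 0<r\leq\delta(\tau),\\
\sum_{i=1}^d x_i\,\cW^{r-2e_i}\cF(\tau) & \text{if } r>\delta(\tau).
\end{cases}
\end{equation}
Here, for a subfan $U$, the space $\cW^r\cF(U)$ consists of the sections whose component at each $\gamma\in U$ lies in $\cW^r\cF(\gamma)$.
\end{defn}

By induction on $\dim\tau$ and then on $r$, the recursion \eqref{eq:W} has exactly one solution. It is compatible with direct sums and is unaffected by shifts of $\cF$.

\begin{defn}[\cite{Tsa22}]
Let $\cF$ be a pure sheaf on $\Delta$. The \emph{Hodge filtration} $F_p$ is the part of $\ov{\cF(\Delta)}$ in degrees at most $p$. The \emph{weight filtration} $W^r$ is the image of $\cW^r\cF(\Delta)$ in $\ov{\cF(\Delta)}$. The \emph{Hodge--Deligne polynomial} is
\[
E(\cF;u,v)=\sum_{p,q}\dim\big(\Gr^F_p\Gr_W^{p+q}\ov{\cF(\Delta)}\big)u^pv^q.
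\]
If instead $\cF$ is a pure sheaf of $\cA$-modules on a subdivision $\Sigma$ of $\Delta$, then $\ov{\pi_*\cF(\Delta)}=\ov{\cF(\Sigma)}$ has two weight filtrations. We write $W^\bullet$ for that of $\pi_*\cF$. That of $\cF$ is the \emph{monodromy weight filtration} $M^\bullet$. The \emph{refined limit Hodge--Deligne polynomial} is
\[
E(\pi,\cF;u,v,w)=\sum_{p,q,r}\dim\big(\Gr^F_p\Gr_M^{p+q}\Gr_W^r\ov{\cF(\Sigma)}\big)u^pv^qw^r.
\]
\end{defn}

It is convenient to work with
\[
B(\cF;t,w)=\sum_{p,r}\dim\big(\Gr^F_p\Gr_W^r\ov{\cF(\Delta)}\big)t^pw^r,
\qquad\text{so that}\qquad E(\cF;u,v)=B(\cF;u/v,v).
\]

\begin{prop}\label{p:weight}
Let $\cF=\bigoplus_\sigma K_\sigma\otimes\cL_\sigma$ be a pure sheaf on $\Delta$, and suppose that $\cL_\sigma$ obeys the degree bounds whenever $K_\sigma\neq0$. Give $K_\sigma\otimes f$ the \emph{weight} $\delta(\sigma)+2k$ when $f$ is a section of $\cL_\sigma$ of degree $k$. Then $\cW^r\cF$ is the part of $\cF$ of weight at least $r$, and
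\begin{equation}\label{eq:B}
B(\cF;t,w)=\sum_{\sigma\in\Delta}w^{\delta(\sigma)}L(\cF,\sigma;t)\,P(\cL_\sigma(\Delta);tw^2).
\end{equation}
\end{prop}

\begin{proof}
Weight is a nonnegative grading. Restriction preserves it, and $x_i$ raises it by $2e_i$. At any cone $\tau$,
\begin{enumerate}
\item[(a)] $\cF(\tau,\partial\tau)$ is concentrated in weights at least $\delta(\tau)$;
\item[(b)] $\cF(\tau)$ is generated in weights at most $\delta(\tau)$.
\end{enumerate}
Indeed, for a summand with $\sigma<\tau$ these follow from the degree bounds. The stalk of the summand with $\sigma=\tau$ is generated in weight $\delta(\tau)$, and the other summands vanish at $\tau$.

We check that the parts of weight at least $r$ solve \eqref{eq:W}. The first line holds because weights are nonnegative. The second holds because, by (a), restriction to $\partial\tau$ is injective in weights below $r\leq\delta(\tau)$. The third holds because, by (b), an element of weight $s>\delta(\tau)$ has the form $\sum_ix_if_i$ with $f_i$ of weight $s-2e_i$. This proves the first claim.

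Both degree and weight descend to $\ov{\cF(\Delta)}=\bigoplus_\sigma K_\sigma\otimes\ov{\cL_\sigma(\Delta)}$, where they split $F_\bullet$ and $W^\bullet$. The tensor product of classes of degrees $j$ and $k$ contributes $t^{j+k}w^{\delta(\sigma)+2k}$ to $B$, which gives \eqref{eq:B}.
\end{proof}

\section{The mixed \texorpdfstring{$h$}{h}-polynomial from the stalks}\label{s:h}

In this section and the next, $\cR=\cA$. We first recall the combinatorial polynomials, and then compute $B(\cF;t,w)$ for every pure sheaf.

\subsection{The toric polynomials}
For $\sigma\leq\tau$ with $m=\dim\tau-\dim\sigma$, the polynomial $g([\sigma,\tau];t)$ is $1$ if $m=0$. Otherwise it is the unique polynomial of degree less than $m/2$ with
\begin{equation}\label{eq:g}
t^mg([\sigma,\tau];t^{-1})=\sum_{\sigma\leq\gamma\leq\tau}g([\sigma,\gamma];t)(t-1)^{\dim\tau-\dim\gamma}.
\end{equation}
The same recursion defines $g$ for any Eulerian poset, such as the dual interval $[\sigma,\tau]^*$. For a cone $\sigma$ in a purely $n$-dimensional fan $U$, the \emph{toric $h$-polynomial} of the link is
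\begin{equation}\label{eq:h}
h(\lk_U\sigma;t)=\sum_{\tau\in U,\ \tau\geq\sigma}t^{\dim\tau-\dim\sigma}g([\sigma,\tau];t^{-1})(1-t)^{n-\dim\tau}.
\end{equation}
This is the usual definition with $t$ replaced by $t^{-1}$ and denominators cleared.

For a function $f$ from a fan to $\Z[t]$, put
\[
f^{\loc}(\tau;t)=\sum_{\gamma\leq\tau}f(\gamma;t)\,(-1)^{\dim\tau-\dim\gamma}g([\gamma,\tau]^*;t).
\]

\begin{thm}[{\cite[Corollary~8.3]{Sta92}}]\label{t:inverse}
The triangular matrices with entries $g([\sigma,\tau];t)$ and $(-1)^{\dim\tau-\dim\sigma}g([\sigma,\tau]^*;t)$, for $\sigma\leq\tau$, are inverse to each other.
\end{thm}

Given $\pi\colon\Sigma\to\Delta$ and $\sigma\in\Sigma$, define a function on $\Delta$ by $h_\sigma(\tau;t)=h(\lk_{\Sigma_\tau}\sigma;t)$ if $\sigma\in\Sigma_\tau$, and by $h_\sigma(\tau;t)=0$ otherwise. The \emph{local $h$-polynomial} of $\lk_{\Sigma_\tau}\sigma\to\lk_{\langle\tau\rangle}\pi(\sigma)$ is by definition
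\[
\ell^h(\sigma,\tau;t)=h_\sigma^{\loc}(\tau;t).
\]

\begin{defn}[\cite{KS16}]
The \emph{mixed $h$-polynomial} is
\[
h_\Delta(\Sigma;u,v)=\sum_{\tau\in\Delta}v^{\dim\tau}\ell^h(o,\tau;u/v)\,h(\lk_\Delta\tau;uv).
\]
\end{defn}

\subsection{The stalk formula}

\begin{lem}\label{l:g}
For $\sigma\leq\tau$ we have $P(\cL_\sigma(\tau))=g([\sigma,\tau];t)$. If $U$ contains $\sigma$ and is quasi-convex in its span, then $P(\cL_\sigma(U))=h(\lk_U\sigma;t)$.
\end{lem}

\begin{proof}
Put $p(\tau)=P(\cL_\sigma(\tau))$ and $q(\tau)=(1-t)^{\dim\tau}\Hilb(\cL_\sigma(\tau,\partial\tau))$. Apply \eqref{eq:count} to the fans $\langle\gamma\rangle$. M\"obius inversion and \eqref{eq:free} then give
\[
q(\tau)=\sum_{\sigma\leq\gamma\leq\tau}p(\gamma)(t-1)^{\dim\tau-\dim\gamma}.
\]
We show by induction on $m=\dim\tau-\dim\sigma$ that $p(\tau)=g([\sigma,\tau];t)$ and $q(\tau)=t^mg([\sigma,\tau];t^{-1})$. Both equal $1$ when $m=0$. For $m>0$, subtracting \eqref{eq:g} leaves
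\[
q(\tau)-t^mg([\sigma,\tau];t^{-1})=p(\tau)-g([\sigma,\tau];t).
\]
By Theorem~\ref{t:bounds}, the left side has only terms of degree greater than $m/2$, and the right side only terms of degree less than $m/2$. So both sides vanish.

Finally, let $n=\dim U$. Theorem~\ref{t:free}, \eqref{eq:free} and \eqref{eq:count} give $P(\cL_\sigma(U))=\sum_{\tau\in U}q(\tau)(1-t)^{n-\dim\tau}$, which is \eqref{eq:h}.
\end{proof}

\begin{thm}\label{t:stalk}
Let $\cF$ be a pure sheaf on a quasi-convex fan $\Delta$, and let $f(\tau;t)=P(\cF(\tau))$. Then $L(\cF,\tau;t)=f^{\loc}(\tau;t)$, and
\[
B(\cF;t,w)=\sum_{\tau\in\Delta}w^{\dim\tau}f^{\loc}(\tau;t)\,h(\lk_\Delta\tau;tw^2).
\]
\end{thm}

\begin{proof}
Taking stalks in Proposition~\ref{p:decomp} and using Lemma~\ref{l:g}, we get
\[
f(\tau;t)=\sum_{\sigma\leq\tau}L(\cF,\sigma;t)\,g([\sigma,\tau];t).
\]
Theorem~\ref{t:inverse} turns this into the first claim. The second is then \eqref{eq:B}, which applies by Theorem~\ref{t:bounds}, combined with Lemma~\ref{l:g}.
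\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:h}]
Let $\sigma\in\Sigma$. The stalk of $\pi_*\cL_\sigma$ at $\tau$ is $\cL_\sigma(\Sigma_\tau)$, and $P(\cL_\sigma(\Sigma_\tau))=h_\sigma(\tau;t)$ by Lemma~\ref{l:g}. Theorem~\ref{t:stalk} therefore reads
\begin{equation}\label{eq:push}
B(\pi_*\cL_\sigma;t,w)=\sum_{\tau\in\Delta}w^{\dim\tau}\ell^h(\sigma,\tau;t)\,h(\lk_\Delta\tau;tw^2).
\end{equation}
Now take $\sigma=o$ and $(t,w)=(u/v,v)$.
\end{proof}

\section{The refined limit mixed \texorpdfstring{$h^*$}{h*}-polynomial from the Ehrhart sheaf}\label{s:ehrhart}

In this section we apply the stalk formula on $\Sigma$ as well as on $\Delta$.

\subsection{Ehrhart theory}
A rational fan is \emph{Gorenstein} if it has a conewise linear function $G$, its \emph{degree map}, that is integral on lattice points and equals $1$ on the primitive generator of each ray. For a cone $\sigma$ of such a fan, the \emph{$h^*$-polynomial} and the \emph{local $h^*$-polynomial} are
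\[
h^*(\sigma;t)=(1-t)^{\dim\sigma}\sum_{\lambda\in\sigma\cap\Z^d}t^{G(\lambda)},
\qquad
\ell^*(\sigma;t)=(h^*)^{\loc}(\sigma;t).
\]

\begin{defn}[\cite{KS16}]
The \emph{refined limit mixed $h^*$-polynomial} is
\begin{equation}\label{eq:refined}
\begin{split}
h^*(\Delta,\Sigma;u,v,w)=\sum_{\tau\in\Delta}&w^{\dim\tau}h(\lk_\Delta\tau;uvw^2)\\
&\cdot\sum_{\sigma\in\Sigma_\tau}v^{\dim\sigma}\ell^*(\sigma;u/v)\,\ell^h(\sigma,\tau;uv).
\end{split}
\end{equation}
\end{defn}

\begin{remark}
The inner sum is the local limit mixed $h^*$-polynomial. Its displayed definition in \cite[Section~7.1]{Tsa22} lacks the factor $v^{\dim\sigma}$. This is a misprint: the factor is needed to obtain a polynomial, and it appears in the proof given there.
\end{remark}

\subsection{The Ehrhart sheaf}
We recall the sheaf $\cE_\Sigma$ of \cite{Kar08,Tsa22}. Suppose first that $\Sigma$ is simplicial, and let $\sigma\in\Sigma$ have primitive generators $\nu_1,\dots,\nu_n$. Then $\cE_\Sigma(\sigma)$ has a basis of symbols $y^\lambda$ of degree $G(\lambda)$, one for each $\lambda\in\sigma\cap\Z^d$. A linear function $\varphi$ acts by $\varphi\cdot y^\lambda=\sum_i\varphi(\nu_i)y^{\lambda+\nu_i}$. Restriction to a face keeps $y^\lambda$ if $\lambda$ lies in that face and kills it otherwise.

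The sections over a subfan thus have a basis indexed by the lattice points of its support, so $\cE_\Sigma$ is flabby. The stalk at $\sigma$ is free on the $y^\lambda$ with $\lambda\in\sum_i[0,1)\nu_i$, so $\cE_\Sigma$ is pure. For general $\Sigma$, one takes the direct image of the Ehrhart sheaf of a simplicial refinement with the same degree map. In all cases $\cE_\Sigma(\sigma)$ has a basis indexed by $\sigma\cap\Z^d$, and so
\begin{equation}\label{eq:Estalk}
P(\cE_\Sigma(\sigma))=h^*(\sigma;t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:ehrhart}]
All three filtrations respect direct sums, so consider first a summand $\cL_\sigma[-j]$ of $\cE_\Sigma$. By Proposition~\ref{p:weight} on $\Sigma$, the filtration $M^\bullet$ on this summand depends only on degree: a class of degree $j+k$ has $M$-weight $\dim\sigma+2k$. The filtration $W^\bullet$ consists of graded subspaces and is unaffected by the shift. Hence each basis element of degree $k$ in $\Gr_W^r\ov{\pi_*\cL_\sigma(\Delta)}$ contributes
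\[
u^{j+k}v^{\dim\sigma+2k-(j+k)}w^r=v^{\dim\sigma}(u/v)^j\cdot(uv)^kw^r.
\]
Adding over all summands, we get
\[
E(\pi,\cE_\Sigma;u,v,w)=\sum_{\sigma\in\Sigma}v^{\dim\sigma}L(\cE_\Sigma,\sigma;u/v)\,B(\pi_*\cL_\sigma;uv,w).
\]
By Theorem~\ref{t:stalk} and \eqref{eq:Estalk}, $L(\cE_\Sigma,\sigma;t)=\ell^*(\sigma;t)$. Substituting this and \eqref{eq:push} gives \eqref{eq:refined}, since $\ell^h(\sigma,\tau;t)=0$ unless $\sigma\in\Sigma_\tau$.
\end{proof}

\section{The mixed \texorpdfstring{$cd$}{cd}-index from a count of chains}\label{s:cd}

In this section $\cR=\cC$, so $t_i=t^{2^{i-1}}$. We recall the mixed $cd$-index and then compute the terms of \eqref{eq:B} directly.

\subsection{The \texorpdfstring{$cd$}{cd}-index}
Let $\ba,\bb$ be noncommuting variables of degree $1$, and put $\bc=\ba+\bb$ and $\bd=\ba\bb+\bb\ba$. The \emph{$ab$-index} $\Psi_U$ of a purely $n$-dimensional fan $U$ is a sum over all chains $o<\tau_1<\dots<\tau_m$ in $U$, with $m\geq0$. A chain contributes the product of $n$ factors in which the $i$th factor is $\bb$ if some $\tau_j$ has dimension $i$, and is $\ba-\bb$ otherwise.

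If $U$ is complete, or is the boundary of a noncomplete quasi-convex fan, then $\Psi_U$ is a polynomial in $\bc,\bd$, called the \emph{$cd$-index} $\Phi_U$ \cite{BK91}. If $U$ is quasi-convex and not complete, its \emph{local $cd$-index} and \emph{$cd$-index} are the $\bc\bd$-polynomials \cite{EK07}
\[
\ell^\Phi_U=\Psi_U-\Psi_{\partial U}\,\ba,\qquad \Phi_U=\ell^\Phi_U+\Phi_{\partial U}.
\]
By convention $\ell^\Phi_{\{o\}}=1$. Links in a quasi-convex fan are quasi-convex \cite[Theorem~4.3]{BBFK02}, so the following definition makes sense.

\begin{defn}[\cite{DKT20}]
The \emph{mixed $cd$-index} is
\[
\Omega_\pi=\sum_{\tau\in\Delta}\ell^\Phi_{\Sigma_\tau}\otimes\Phi_{\lk_\Delta\tau}\in\R\langle\bc,\bd\rangle\otimes\R\langle\bc,\bd\rangle.
\]
\end{defn}

Let $\eta(\,\cdot\,;t)\colon\R\langle\ba,\bb\rangle\to\R[t]$ be the linear map that sends a word to $\prod t_i$, taken over the positions $i$ of its letters $\bb$. For $f$ homogeneous of degree $k$, the polynomial $\eta(f)$ has degree less than $2^k$, and
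\[
\eta(f\ba)=\eta(f),\qquad \eta(f\bc)=\eta(f)(1+t_{k+1}),\qquad \eta(f\bd)=\eta(f)(t_{k+1}+t_{k+2}).
\]
The last two identities show that $\eta$ extends the map of the same name in \cite{Tsa22}. The first shows that, for quasi-convex $U$,
\begin{equation}\label{eq:eta}
\eta(\Phi_U)=\eta(\Psi_U),\qquad\text{and}\qquad
\eta(\ell^\Phi_U)=\eta(\Psi_U)-\eta(\Psi_{\partial U})\ \text{ if $U$ is not complete}.
\end{equation}
For $\bc\bd$-polynomials $f$ and $f'$, with $f$ homogeneous of degree $k$, define
\begin{equation}\label{eq:etaprime}
\eta'(f\otimes f')=v^{2^k-1}\,\eta(f;u/v)\,\eta\big(f';(uv)^{2^k}\big).
\end{equation}

\begin{lem}\label{l:inj}
The linear map $\eta'$ is injective.
\end{lem}

\begin{proof}
First, $\eta$ is injective on $\R\langle\bc,\bd\rangle$. Indeed, let $f$ have degree $n\geq1$ and top homogeneous part $f_1\bc+f_2\bd$. The terms of $\eta(f)$ of degree at least $2^{n-1}$ add up to $t_n\,\eta(f_1+f_2)$, which is nonzero by induction on $n$.

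In \eqref{eq:etaprime}, the terms $t^i$ of $\eta(f)$ and $t^j$ of $\eta(f')$ produce $u^pv^q$ with $p=i+2^kj$ and $q=(2^k-1-i)+2^kj$. The binary expansions of $p$ and $q$ differ in exactly the lowest $k$ digits, so $(p,q)$ determines $(k,i,j)$. The injectivity of $\eta'$ thus follows from that of $\eta\otimes\eta$.
\end{proof}

\subsection{The Hodge--Deligne polynomial}

\begin{lem}\label{l:chains}
Let $\sigma$ be a $k$-dimensional cone in a fan, and suppose that $\cL_\sigma(\partial\tau)$ is free over $C_{\dim\tau-1}$ for every $\tau>\sigma$. Then $\cL_\sigma$ obeys the degree bounds. Moreover, if $U$ is a purely $n$-dimensional subfan containing $\sigma$ and $\cL_\sigma(U)$ is free over $C_n$, then
\begin{equation}\label{eq:chains}
P(\cL_\sigma(U))=\eta\big(\Psi_{\lk_U\sigma};t^{2^k}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\tau>\sigma$ have dimension $s$. The variable $x_s$ kills $\cL_\sigma(\partial\tau)$, so the minimal free cover of this module over $C_s$ is $\cL_\sigma(\tau)=\cL_\sigma(\partial\tau)[x_s]$. Therefore $\cL_\sigma(\tau,\partial\tau)=x_s\cL_\sigma(\tau)$, and
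\[
\Hilb(\cL_\sigma(\tau,\partial\tau))=\frac{t_s}{1-t_s}\Hilb(\cL_\sigma(\partial\tau)).
\]
Insert this in \eqref{eq:count}. By induction on the number of cones, every subfan $U$ containing $\sigma$ satisfies
\[
\Hilb(\cL_\sigma(U))=\prod_{i=1}^k\frac1{1-t_i}\ \sum_{\substack{\sigma<\tau_1<\dots<\tau_m\\ \text{in }U,\ m\geq0}}\ \prod_{j=1}^m\frac{t_{\dim\tau_j}}{1-t_{\dim\tau_j}}.
\]
Here $\sigma$ contributes the chain with $m=0$, and each $\tau>\sigma$ contributes the chains ending at $\tau$. After multiplication by $(1-t_1)\cdots(1-t_n)$, a chain has one factor for each $i$ with $k<i\leq n$. This factor is $t_i$ if the chain has a cone of dimension $i$, and $1-t_i$ otherwise. Since $t_{k+i}=t_i^{2^k}$, equation \eqref{eq:free} gives \eqref{eq:chains}.

By \eqref{eq:chains} for $U=\partial\tau$, the polynomial $P(\cL_\sigma(\tau))=P(\cL_\sigma(\partial\tau))$ has degree at most $2^{s-1}-2^k$. The kernel $x_s\cL_\sigma(\tau)$ lies in degrees at least $2^{s-1}$. The number $(\delta(\tau)-\delta(\sigma))/2=2^{s-1}-2^{k-1}$ lies strictly between the two, which proves the degree bounds.
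\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cd}]
Let $\cF=\pi_*\cL_\Sigma\simeq\bigoplus_\tau K_\tau\otimes\cL_\tau$. For a cone $\tau\neq o$, projection along an interior vector of $\tau$ identifies any refinement of $\partial\tau$, as a poset, with a complete fan of dimension $\dim\tau-1$. Sheaves of $\cC$-modules depend only on the poset. By Theorem~\ref{t:free}, Lemma~\ref{l:chains} therefore applies to $\cL_\Sigma$. For the same reason $\cF(\partial\tau)=\cL_\Sigma(\partial\Sigma_\tau)$ is free over $C_{\dim\tau-1}$. Now \eqref{eq:mult}, \eqref{eq:chains} and \eqref{eq:eta} give
\[
L(\cF,\tau;t)=\eta(\Psi_{\Sigma_\tau};t)-\eta(\Psi_{\partial\Sigma_\tau};t)=\eta(\ell^\Phi_{\Sigma_\tau};t).
\]
For $\tau=o$, both ends of this identity equal $1$.

Graded direct summands of free modules are free, and $\cF(\Delta)=\cL_\Sigma(\Sigma)$ is free over $C_d$. So whenever $K_\tau\neq0$, the sheaf $\cL_\tau$ inherits the hypotheses of Lemma~\ref{l:chains} from $\cF$, with $U=\Delta$. It thus obeys the degree bounds, and $P(\cL_\tau(\Delta))=\eta(\Phi_{\lk_\Delta\tau};t^{2^{\dim\tau}})$ by \eqref{eq:chains} and \eqref{eq:eta}. The cones with $K_\tau=0$ have $\eta(\ell^\Phi_{\Sigma_\tau})=0$. Hence \eqref{eq:B} at $(t,w)=(u/v,v)$ becomes
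\[
E(\cF;u,v)=\sum_{\tau\in\Delta}v^{2^{\dim\tau}-1}\,\eta(\ell^\Phi_{\Sigma_\tau};u/v)\,\eta\big(\Phi_{\lk_\Delta\tau};(uv)^{2^{\dim\tau}}\big).
\]
Since $\ell^\Phi_{\Sigma_\tau}$ is homogeneous of degree $\dim\tau$, the right side is $\eta'(\Omega_\pi)$. The map $\eta'$ is injective by Lemma~\ref{l:inj}.
\end{proof}

\end{document}
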